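\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Frac}{\operatorname{frac}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Infinite Cables and Singularities of Rings of $\G_a$-Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A50, 14R20, 13N15, 14B05}

\begin{abstract}
Roberts' counterexample to Hilbert's Fourteenth Problem, and those modeled on it, rest on a ring $B$ with a locally nilpotent derivation $D$ such that $\bigcap_n D^nB\ne 0$. This condition is analyzed over any field of characteristic zero. If $B$ is affine, it forces $D$ to have a slice. If $B$ is normal and quasi-affine, it forces an infinite $D$-cable to exist. This solves the Fundamental Problem for Cable Algebras of Freudenburg and Kuroda, and its extension to rings of invariants. When $B$ is a Krull domain and $\ker D$ is affine, the pairs $(B,D)$ satisfying the condition are classified by $H^1(Y,\OO_Y)$, where $Y$ is a resolution of $\Spec(\ker D)$, and each is spanned by finitely many cables. Consequently, a $\G_a$-action on $\A^n$ with affine ring of invariants extends to a counterexample of Roberts' type on $\A^{n+1}$ exactly when this cohomology group of its quotient is non-zero.
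\end{abstract}

\maketitle

\section{Introduction}

We determine when Roberts' method yields a counterexample to Hilbert's Fourteenth Problem, and we describe the rings it produces. The examples of Roberts \cite{Ro}, Kojima and Miyanishi \cite{KoMi}, Freudenburg \cite{Fr1}, Daigle and Freudenburg \cite{DF1}, and Kuroda \cite{Ku} share one mechanism. A locally nilpotent derivation $\delta$ of a polynomial ring $R$ is extended to $R[v]$ by $v\mapsto f\in R$. One then finds, in the kernel $B$ of the extension, polynomials
\begin{equation}\label{roberts}
cv^n+(\text{lower powers of } v)\qquad (n\ge 0)
\end{equation}
with $c\ne 0$ fixed, and a grading argument shows that $B$ is not finitely generated. In each case the polynomials come from a construction tailored to the example.

Freudenburg and Kuroda \cite{FK} recast this mechanism in terms of the derivation $D=\partial/\partial v$ of $B$. Condition (\ref{roberts}) says that the \emph{core ideal} $I_\infty=\ker D\cap\bigcap_nD^nB$ is non-zero. An \emph{infinite cable} is a coherent choice of such polynomials: a sequence $s_n$ with $0\ne s_0\in\ker D$ and $Ds_n=s_{n-1}$. They proved that the ring of \cite{DF1} and one of Roberts' rings are generated by finitely many cables, and they found the relations for the first. Their Fundamental Problem for Cable Algebras \cite[\S9.2]{FK} asks whether an affine domain with $I_\infty\ne0$ must have an infinite cable.

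We solve this problem, and we show that Roberts' mechanism is governed by the singularities of $\ker\delta$.

\subsection{Description of Main Results}
The ground field $k$ has characteristic zero. Let $D\ne0$ be a locally nilpotent derivation of a $k$-domain $B$, with kernel $A$.
\medskip

\begin{itemize}
\item[] {\bf Existence} (Theorems~\ref{affine} and \ref{quasi}): {\it Suppose that $I_\infty\ne0$. If $B$ is affine, then $D$ has a slice. If $B$ is affine, or normal and quasi-affine, then $B$ has an infinite $D$-cable.}
\medskip
\item[] {\bf Classification} (Theorem~\ref{main}): {\it Let $B$ be a Krull domain, let $A$ be affine, and let $Y\to\Spec A$ be a resolution of singularities. Then $I_\infty\ne0$ if and only if finitely many cables span $B$ as an $A$-module, if and only if $B$ is the ring of functions on a $\G_a$-torsor over $Y$. These pairs $(B,D)$ correspond bijectively to the elements of $H^1(Y,\OO_Y)$, and only the zero element gives an affine ring.}
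\medskip
\item[] {\bf Counterexamples} (Theorem~\ref{extend}): {\it Let $\delta\ne0$ be a locally nilpotent derivation of $R=k^{[n]}$ with affine kernel $A$, and let $Y$ be as above. The elements $f$ for which {\rm (\ref{roberts})} holds form, modulo $\delta R$, an $A$-module isomorphic to $H^1(Y,\OO_Y)$. Each non-zero element gives a $\G_a$-action on $\A^{n+1}$ whose ring of invariants is a cable algebra and is not finitely generated.}
\end{itemize}
\medskip

No homogeneity is assumed in these theorems. They have the following consequences.
\begin{itemize}
\item Every locally nilpotent derivation of an affine domain has a Jordan basis, with blocks all finite or all infinite (Corollary~\ref{jordan}).
\item The cables in the classification obey finitely many addition formulas and syzygies, which account for all their relations (Corollary~\ref{relations}).
\item Roberts' rings for all exponents, and their analogues in more variables, are cable algebras (Corollary~\ref{known}).
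\item Every counterexample over $\Q$ given by the third theorem has finitely generated invariants modulo almost every prime (Theorem~\ref{modp}).
\end{itemize}

We also return to the two families of rings studied in \cite{FK}. The Daigle--Freudenburg ring is the differential algebra generated by a Weierstrass sigma function (Theorem~\ref{sigma}). Every fundamental $Q$-ideal $\mathcal{Q}_n$ with $n\ge2$ is prime, and the three questions of \cite[\S9.3]{FK} have positive answers (Theorem~\ref{Q}).

\subsection{Additional Background}
Rings of invariants of normal affine varieties are normal and quasi-affine \cite{Wi}. Generators for particular non-affine examples were found by Kuroda \cite{Ku} and Tanimoto \cite{Tn}, and their spectra were studied in \cite{DK,Ha}. Kurano \cite{Kur} and Dufresne and Maurischat \cite{DM} proved finite generation in positive characteristic for the examples of \cite{Ro,Fr1,DF1}. For recent work on linear actions, see \cite{Bu,Te}.

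It is known that $\G_a$-torsors over abelian varieties lead to rings of non-finite type; see Neeman \cite{Ne} and Brion \cite{Bri}. Brenner \cite{Bre} related the affineness of such torsors to tight closure. In Danilov's work \cite{Da}, the module $H^1(Y,\OO_Y)$ controls the class group of $A[[\lambda]]$. The main new point here is the converse to the torsor construction: the condition $I_\infty\ne0$ alone produces a torsor on $Y$.

\subsection{Outline}
\begin{itemize}
\item[2.] Cables and Valuations
\item[3.] Cables in Affine Domains
\item[4.] Cables in Quasi-Affine Domains
\item[5.] Classification of Cable Algebras
\item[6.] Extensions of Roberts Type
\item[7.] The Sigma Function and the $Q$-Ideals
\item[8.] Further Comments and Questions
\end{itemize}


\section{Cables and Valuations}

\subsection{Basic Definitions}
Standard facts on locally nilpotent derivations can be found in \cite{Fr2}. Let $B$, $D\ne0$ and $A$ be as above, and put $K=\Frac A$. A \emph{local slice} is an element $r\in B$ with $0\ne a:=Dr\in A$, and it is a \emph{slice} if $a=1$. Fix a local slice and put $s=r/a$. Then $B_a=A_a[s]$, so that:
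\[
B\subset K[s]\,,\quad D=d/ds\,,\quad B\cap K=A
\]
We regard elements $b\in B$ as polynomials in $s$. Thus $b(\alpha)$ is defined for $\alpha$ in any extension field of $K$, and $b(s)=b$.

The image ideal $I_n=A\cap D^nB$ consists of the $s^n$-coefficients of the elements of $B$ of degree at most $n$, and $I_\infty=\bigcap_nI_n$. If $\mathcal{F}_n=\ker D^n$, then $\mathcal{F}_{n+1}/\mathcal{F}_n\cong I_n$. So each $\mathcal{F}_n$ is a finite $A$-module when $A$ is noetherian.

A \emph{$D$-cable} is a sequence $s_0,s_1,\dots$ in $B$, with $0\ne s_0\in A$ and $Ds_n=s_{n-1}$, which is either \emph{infinite} or ends with an element outside $DB$. In the second case it is \emph{terminal}. Its \emph{root} is $s_0$. Every non-zero element of $B$ lies on a cable. If finitely many $D$-cables generate $B$ as an $A$-algebra, then $B$ is a \emph{cable algebra} and $(B,D)$ is a \emph{cable pair}.

\begin{lemma}\label{J}
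$J:=\bigcap_nD^nB$ is a $D$-stable ideal of $B$. It is non-zero if and only if $I_\infty\ne0$.
\end{lemma}

\begin{proof}
We have $b\,D^nu=\sum_i(-1)^i\binom ni D^{n-i}(u\,D^ib)$. If $D^{m+1}b=0$, this gives $bD^nB\subset D^{n-m}B$ for $n\ge m$. So $J$ is an ideal, and it is clearly $D$-stable. A non-zero $D$-stable ideal contains a non-zero element of $A$.
\end{proof}

\subsection{Two Estimates}\label{estimates}
In this subsection, assume that $0\ne c\in I_\infty$. For each $n$, fix $p_n\in B$ of degree $n$ with leading coefficient $c$. Valuations are real-valued and trivial on $k$. For a finite set $S$ we write $\nu(S)=\min_{b\in S}\nu(b)$, and for $S\subset B$ we write $S(\alpha)=\{b(\alpha)\mid b\in S\}$.

The first lemma says that two points at which $B$ is integral are close together. The second says that $B$ is nearly integral at some point.

\begin{lemma}\label{two}
Let $L\supset K$ be a field, let $\alpha,\alpha'\in L$ be distinct, and put $\theta=\alpha'-\alpha$. Let $\nu$ be a valuation of $L$ which is non-negative on $A$.
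\begin{itemize}
\item[{\bf (a)}] If $q\in L[X]$ has degree $2j-1$ and leading coefficient $c$, then $c\theta^j$ is a $\Q[\theta^{-1}]$-linear combination of the elements $q^{(i)}(\alpha)$ and $q^{(i)}(\alpha')$, $0\le i<j$.
\item[{\bf (b)}] Let $\epsilon\ge0$. If $p_{2j-1}$ and its derivatives have valuation at least $-\epsilon$ at $\alpha$ and at $\alpha'$, then $\nu(\theta)\ge-(\nu(c)+\epsilon)/j$.
\item[{\bf (c)}] If $\nu(b(\alpha))\ge0$ and $\nu(b(\alpha'))\ge0$ for all $b\in B$, then $\nu(\theta)\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Hermite interpolation, the leading coefficient of a polynomial of degree $2j-1$ is a fixed $\Q$-linear combination of its derivatives of order less than $j$ at $0$ and $1$. For the polynomial $q(\alpha+\theta X)$ this reads:
\[
c\theta^{2j-1}=\sum_{i<j}\theta^i\bigl(u_iq^{(i)}(\alpha)+u_i'q^{(i)}(\alpha')\bigr)\qquad(u_i,u_i'\in\Q)
\]
Division by $\theta^{j-1}$ gives (a). In (b) we may assume $\nu(\theta)<0$, and then (a) gives $\nu(c)+j\nu(\theta)\ge-\epsilon$. Part (c) follows by letting $j\to\infty$.
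\end{proof}

\begin{lemma}\label{root}
Let $S\subset B$ be a finite set containing $1$ whose elements have degree at most $d$, and let $N\ge1$. There is a finite set $W\subset A$ with the following property. If $L\supset K$ is a field over which $p_N$ splits and $\nu$ is a valuation of $L$, then some root $\alpha$ of $p_N$ satisfies:
\[
\nu(S(\alpha))\ge\frac{\nu(W)-d\,\nu(c)}{N}
\]
\end{lemma}

\begin{proof}
Take indeterminates $T_b$ and put $g=\sum_{b\in S}T_b\,b$. If $\alpha_1,\dots,\alpha_N$ are the roots of $p_N$, then $c^d\prod_ig(\alpha_i)$ is the resultant of $p_N(X)$ and $g(X)$, taken with formal degrees $N$ and $d$. Let $W\subset K$ be its set of coefficients as a polynomial in the $T_b$.

The same expression is the resultant of $p_N(s+X)$ and $g(s+X)$. For $b\in B$, the coefficients $D^ib/i!$ of $b(s+X)$ lie in $B$. Hence $W\subset B\cap K=A$. By Gauss's lemma, $\nu(W)=d\,\nu(c)+\sum_i\nu(S(\alpha_i))$, and some term of the sum is at least the average.
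\end{proof}


\section{Cables in Affine Domains}

\begin{theorem}\label{affine}
If $B$ is an affine $k$-domain and $I_\infty\ne0$, then $D$ has a slice $s$. In particular, $(s^n/n!)$ is an infinite $D$-cable.
\end{theorem}

\begin{proof}
Let $0\ne c\in I_\infty$, and suppose that $D$ has no slice. Call a $D$-stable ideal $\mathfrak a$ \emph{good} if $B=DB+\mathfrak a$. The zero ideal is not good. Let $P$ be maximal among the $D$-stable ideals which are not good.

{\it Step 1: $P$ is prime.} Let $\mathfrak a$ and $\mathfrak b$ be good, and choose $u$ with $Du\equiv1\pmod{\mathfrak a}$. For $b\in\mathfrak b$ we have:
\[
D\sum_{i\ge0}(-1)^i\frac{u^{i+1}}{(i+1)!}D^ib\equiv b\pmod{\mathfrak{ab}}
\]
Hence $\mathfrak{ab}$ is good. In characteristic zero, the minimal primes of $P$ are $D$-stable, and $P$ contains a product of their powers. So one of them is not good, and it equals $P$.

Put $C=B/P$, and let $\bar D$ be the induced derivation.

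{\it Step 2: $\bar D\ne0$ and $\bigcap_n\bar D^nC=0$.} If $\bar D=0$, then $DB$ lies in a maximal ideal $\mathfrak m$. So $D$ acts nilpotently on each finite-dimensional space $B/\mathfrak m^n$, and $c\in\bigcap_n\mathfrak m^n=0$, a contradiction. By Lemma~\ref{J}, $\bigcap_n\bar D^nC$ is a $\bar D$-stable ideal contained in $\bar DC$. If it were non-zero, the maximality of $P$ would give $C=\bar DC$, and $P$ would be good.

{\it Step 3: There is a $k$-linear map $\phi:B\to C$ with $\phi D=\bar D\phi$ and $\phi(c)\ne0$.} Give $T=C\otimes_kB$ the locally nilpotent derivation $D_T=\bar D\otimes1+1\otimes D$. The kernel $\mathfrak I$ of the multiplication map $T\to C$ is $D_T$-stable. Let $L=\Frac C$. The element $\tilde c=1\otimes c$ is not a zero divisor in the noetherian ring $L\otimes_kB$, in which $\mathfrak I$ generates a proper ideal. By Krull's intersection theorem, there is an $m$ such that the image of $\tilde c$ in the finite $C$-module $N=T/\mathfrak I^m$ is not a torsion element. Therefore some $\psi\in{\rm Hom}_C(N,C)$ has $\psi(\tilde c)\ne0$.

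Define an operator on ${\rm Hom}_C(N,C)$ by $\nabla\psi=\bar D\psi-\psi D_T$. It satisfies $\nabla(b\psi)=(\bar Db)\psi+b\nabla\psi$ for $b\in C$. It is locally nilpotent, because
\[
\nabla^n\psi=\sum_i(-1)^i\binom ni\bar D^{n-i}\psi D_T^i
\]
vanishes on a finite generating set of $N$ when $n$ is large. Among the $\psi$ with $\psi(\tilde c)\ne0$, choose one with $\nabla^{n+1}\psi=0$ and $n$ minimal.

Suppose that $n\ge1$. Then $(\nabla\psi)(\tilde c)=0$ by minimality. Let $\rho$ be a local slice of $\bar D$, and put $\psi'=n(\bar D\rho)\psi-\rho\nabla\psi$. Then $\nabla^n\psi'=0$ and $\psi'(\tilde c)\ne0$, a contradiction. So $\nabla\psi=0$, and we take $\phi(b)=\psi(1\otimes b)$.

Now $\phi(c)$ is a non-zero element of $\bigcap_n\bar D^nC$, which contradicts Step 2.
\end{proof}

Cables were introduced in \cite{FK} by analogy with Jordan blocks. For affine domains the analogy is exact.

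\begin{corollary}\label{jordan}
An affine domain $B$ has a $k$-basis which is a disjoint union of $D$-cables. These cables are all infinite if $D$ has a slice, and all terminal otherwise.
\end{corollary}

\begin{proof}
If $s$ is a slice, use the cables $(bs^n/n!)$, where $b$ runs through a basis of $A$. Otherwise, let $\lambda$ act on $B$ by $D$. Then $B$ is a countably generated $\lambda$-primary $k[\lambda]$-module, and $\bigcap_n\lambda^nB=0$ by Theorem~\ref{affine} and Lemma~\ref{J}. By Pr\"ufer's theorem \cite[Thm.~11 and \S12]{Ka}, such a module is a direct sum of cyclic modules. Each summand has a terminal cable as a basis.
\end{proof}


\section{Cables in Quasi-Affine Domains}

We call $B$ \emph{normal and quasi-affine} if it is the ring of regular functions on a normal quasi-affine variety. Such a ring can have $I_\infty\ne0$ without having a slice. The main result of this section makes no assumption on $A$.

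\begin{theorem}\label{quasi}
If $B$ is normal and quasi-affine and $I_\infty\ne0$, then $B$ has an infinite $D$-cable.
\end{theorem}

We will show that $D$ is surjective on a space of differential forms attached to $B$. This space is modeled on multiplier ideals, and Lemma~\ref{up} adapts the standard method of extending sections from a divisor; see \cite[Ch.~9]{La}.

\subsection{Forms of Top Degree}
Let $L$ be a finitely generated field over $k$. A \emph{divisorial} valuation of $L$ has the form $\nu=t\ord_F$, where $t>0$ and $F$ is a prime divisor on a smooth projective model of $L$. For a rational differential form $\omega$ of top degree, put $\ell_\nu(\omega)=t(1+\ord_F\omega)$. We use two standard facts.
\begin{itemize}
\item[(i)] In a finite field extension, divisorial valuations extend and restrict to divisorial valuations, and $\ell_\nu(\omega)$ is unchanged. This is the ramification formula.
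\item[(ii)] Let $S\subset L$ be finite and let $c\in L^*$. If $\ell_\nu(\omega)>\nu(S)$ for all divisorial $\nu$, then for every sufficiently small $\epsilon>0$ we have $\ell_\nu(\omega)>\nu(S)+\epsilon\nu(c)$ for all divisorial $\nu$. Indeed, such an inequality need only be checked on the prime divisors of one log resolution of $\omega$, $S$ and $c$ \cite[Cor.~2.31]{KM}.
\end{itemize}

For a $k$-algebra $C$ with fraction field $L$, let $\mathcal J(C)$ be the set of forms $\omega$ for which there is a finite set $S\subset C$ with $\ell_\nu(\omega)>\nu(S)$ for all divisorial $\nu$. We say that $S$ \emph{bounds} $\omega$. Any larger set also bounds $\omega$, so $\mathcal J(C)$ is a vector space over $k$.

This space is non-zero. Let $x_1,\dots,x_m\in C$ be a transcendence basis and put $\omega=dx_1\wedge\dots\wedge dx_m$. Then $\ell_\nu(\omega)\ge\sum_i\nu(x_i)$, and $\ell_\nu(\omega)>0$ if all $\nu(x_i)\ge0$. So $\{1,x_1^{m+1},\dots,x_m^{m+1}\}$ bounds $\omega$.

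\subsection{Leading Coefficients}
Let $B$ be as in Theorem~\ref{quasi}, with $c$ and $p_n$ as in \S\ref{estimates}. We may assume that $K$ is transcendental over $k$, since otherwise $A$ is a field and $s\in B$.

\begin{lemma}\label{down}
Let $\omega$ be a form of top degree of $K$. If $ds\wedge\omega\in\mathcal J(B)$, then $\omega\in\mathcal J(A)$.
\end{lemma}

\begin{proof}
Let $S$ bound $ds\wedge\omega$. We may assume that $1\in S$ and $DS\subset S$. Let $d$ bound the degrees of the elements of $S$. By (ii), we can choose $N$ so that $\ell_w(ds\wedge\omega)>w(S)+\frac dNw(c)$ for all divisorial valuations $w$ of $K(s)$. Let $W\subset A$ be given by Lemma~\ref{root}.

Let $\nu$ be a divisorial valuation of $K$. Extend it to a splitting field $L$ of $p_N$, and let $\alpha$ be the root given by Lemma~\ref{root}. Define a divisorial valuation $w$ of $L(s)$ by:
\[
w\Bigl(\sum_i g_i(s-\alpha)^i\Bigr)=\min_i\nu(g_i)\qquad(g_i\in L)
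\]
Since $DS\subset S$, we have $w(S)=\nu(S(\alpha))$. Since $ds\wedge\omega=d(s-\alpha)\wedge\omega$, we have $\ell_w(ds\wedge\omega)=\ell_\nu(\omega)$. Using (i), we obtain:
\[
\ell_\nu(\omega)>\nu(S(\alpha))+\frac dN\nu(c)\ge\frac{\nu(W)}N\ge\nu(W\cup\{1\})
\]
So $W\cup\{1\}$ bounds $\omega$.
\end{proof}

\begin{lemma}\label{up}
Let $0\ne\omega\in\mathcal J(A)$ and $n\ge0$. There is a monic $q\in K[s]$ of degree $n$ with $q\,ds\wedge\omega\in\mathcal J(B)$.
\end{lemma}

\begin{proof}
Let $W\subset A$ bound $\omega$. We may assume that $W$ contains $1$ and generates the field $K$. By (ii), choose $N\ge n+2$ so that $t=(n+1)/N$ satisfies $\ell_\nu(\omega)>\nu(W)+t\nu(c)$ for all $\nu$. Define:
\[
S=\{u^Np_N\mid u\in W\}\cup W\cup\{r\}\quad\text{and}\quad S_\infty=\{cu^N\mid u\in W\}
\]
Since $\nu(W)\le0$, every divisorial valuation $\nu$ of $K$ satisfies:
\begin{equation}\label{ineq}
t\,\nu(S_\infty)=t\nu(c)+(n+1)\nu(W)<\ell_\nu(\omega)
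\end{equation}

Choose a smooth projective model $X$ of $K(s)$ on which the valuation $-\deg_s$ is given by a prime divisor $E$, and on which $S$ generates an invertible sheaf $\OO_X(H)$. The function field of $E$ is $K$. Put $K_X=\dv(s^n\,ds\wedge\omega)$. We may assume that the supports of $E$, $H$, $K_X$ and $\dv(s)$ together have simple normal crossings. Since $S$ contains $1$ and generates $K(s)$, the divisor $H$ is effective, nef and big.

The coefficients of $E$ in $H$ and $K_X$ are $N$ and $-(n+2)$. So $E$ does not occur in the divisor:
\[
G=K_X+E+\lceil tH\rceil=\Bigl(\dv\bigl(\tfrac{ds}{s}\wedge\omega\bigr)+E\Bigr)+\bigl\lceil t(H+N\dv(s))\bigr\rceil
\]
By adjunction, the first summand on the right restricts to $\dv(\omega)$ on $E$. The sheaf $\OO_X(H+N\dv(s))$ is generated by $s^{-N}S$, so its restriction to $E$ is generated by $S_\infty$. By the normal crossings condition, rounding up commutes with restriction to $E$. Thus a prime divisor $F$ of $E$ occurs in $G|_E$ with coefficient $\ord_F\omega+\lceil-t\ord_F(S_\infty)\rceil$, which is non-negative by (\ref{ineq}). Hence $1\in H^0(E,G|_E)$.

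The $\Q$-divisor $tH$ is nef and big, with simple normal crossing support. The Kawamata--Viehweg theorem \cite[Thm.~9.1.18]{La} gives $H^1(X,K_X+\lceil tH\rceil)=0$. So there is $\phi\in K(s)$ with $\dv(\phi)+G\ge0$ and $\phi|_E=1$. Put $q=\phi s^n$. Since $E+\lceil tH\rceil\le H$, we have $\dv(q\,ds\wedge\omega)+H\ge0$. Therefore $S$ bounds $q\,ds\wedge\omega$.

At a closed point of $\Spec K[s]$, the elements of $S$ are regular and $ds\wedge\omega$ has order zero, so $q$ is regular. Thus $q\in K[s]$, and $\phi|_E=1$ says that $q$ is monic of degree $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{quasi}}
Fix $0\ne\omega\in\mathcal J(A)$ and define:
\[
M=\{q\in K[s]\mid q\,ds\wedge\omega\in\mathcal J(B)\}
\]
The automorphisms $\exp(tD)$ of $B$ $(t\in k)$ preserve $\mathcal J(B)$ and fix $ds\wedge\omega$. So $M$ is stable under $s\mapsto s+t$, and hence under $D$. By Lemma~\ref{up}, $M\ne0$.

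Let $q\in M$ have degree $n$ and leading coefficient $g$. Then $g=D^nq/n!\in M$, so $g\omega\in\mathcal J(A)$ by Lemma~\ref{down}. By Lemma~\ref{up}, some $q_1\in M$ has degree $n+1$ and leading coefficient $g$. Since $q-Dq_1/(n+1)\in M$ has degree less than $n$, induction on $n$ gives $DM=M$.

Write $B=\OO(X)$ with $X$ normal and quasi-affine. Forms in $\mathcal J(B)$ have no pole along any prime divisor of $X$, and $ds\wedge\omega$ vanishes along only finitely many of them. So the ideal $\{b\in B\mid bM\subset B\}$ is non-zero. It is $D$-stable, so it contains some $0\ne e\in A$. Then $D$ maps the non-zero subspace $eM\subset B$ onto itself, and $eM$ contains an infinite cable. \hfill$\Box$


\section{Classification of Cable Algebras}

Let $A$ be a normal affine $k$-domain with fraction field $K$. Let $Y\to\Spec A$ be a \emph{resolution}, that is, a projective birational morphism with $Y$ smooth. Let $\mathcal K$ be the constant sheaf $K$ on $Y$. A section $\xi$ of $\mathcal K/\OO_Y$ is represented near each point $y$ by some $\xi_y\in K$. It has a class:
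\[
[\xi]\in H^0(Y,\mathcal K/\OO_Y)/K=H^1(Y,\OO_Y)
\]
Define:
\[
B(Y,\xi)=\bigcap_{y\in Y}\OO_y[s-\xi_y]\subset K[s]
\]
This is the ring of regular functions on the $\G_a$-torsor over $Y$ determined by $[\xi]$. Since $Y$ is normal, it suffices to intersect over the points of codimension one.

\begin{theorem}\label{main}
Let $B$ be a Krull $k$-domain, and let $D\ne0$ be a locally nilpotent derivation of $B$ with affine kernel $A$. Let $Y\to\Spec A$ be a resolution. The following are equivalent.
\begin{itemize}
\item[{\bf (a)}] $I_\infty\ne0$
\item[{\bf (b)}] $B$ has an infinite $D$-cable.
\item[{\bf (c)}] Finitely many $D$-cables span $B$ as an $A$-module.
\item[{\bf (d)}] $B/DB$ is a finite $A$-module.
\item[{\bf (e)}] $B=B(Y,\xi)$ for some $\xi$.
\end{itemize}
For every normal affine $k$-domain $A$, the rule $[\xi]\mapsto(B(Y,\xi),d/ds)$ is a bijection from $H^1(Y,\OO_Y)$ to the set of $A$-isomorphism classes of such pairs. Each $B(Y,\xi)$ is quasi-affine, and it is affine if and only if $[\xi]=0$.
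\end{theorem}

The main implication is (a)$\Rightarrow$(e). We construct $\xi$ in codimension one and then show that nothing obstructs it in codimension two. In the next two lemmas we assume (a) and use the notation of \S\ref{estimates}.

\subsection{Codimension One}

\begin{lemma}\label{dvr}
Let $V\supset A$ be a discrete valuation ring with fraction field $K$. There is $\xi\in K$, unique modulo $V$, such that $B\subset V[s-\xi]$.
\end{lemma}

\begin{proof}
Let $\nu$ be the valuation of $V$, with value group $\Z$. For a $D$-stable set $S\subset B$, Taylor's formula shows that $S\subset V[s-\xi]$ if and only if $S(\xi)\subset V$. If $S$ contains $p_{2j-1}$ for some $j>\nu(c)$, then this condition determines $\xi$ modulo $V$, by Lemma~\ref{two}(b). So it suffices to find $\xi$ for each finite $D$-stable set $S$.

Let $d$ bound the degrees in $S$, and choose $j$ with $d(\nu(c)+1)/j<1/2$. Let $S'$ consist of $S$, $1$, and $p_{2j-1}$ with all its derivatives. Extend $\nu$ to an algebraic closure $L$ of the completion $\hat K$. Since $\nu\ge0$ on $A$, Lemma~\ref{root} with $N$ large gives $\alpha\in L$ such that $\nu(S'(\alpha))\ge-1/2$.

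The conjugates of $\alpha$ over $\hat K$ satisfy the same inequality. Let $\xi\in\hat K$ be their mean. By Lemma~\ref{two}(b), $\nu(\xi-\alpha)\ge-(\nu(c)+1)/j$. Taylor's formula at $\alpha$ now gives:
\[
\nu(S(\xi))\ge-\frac12-\frac{d(\nu(c)+1)}{j}>-1
\]
The value group of $\hat K$ is $\Z$, so $S(\xi)\subset\hat V$. Finally, replace $\xi$ by an element of $K$ congruent to it modulo $\hat V$.
\end{proof}

In particular, a ring with non-zero core ideal lies in $B(Y,\xi)$ for at most one $\xi$. We refer to this as \emph{uniqueness}.

\subsection{Codimension Two}

\begin{lemma}\label{glue}
$B\subset B(Y,\xi)$ for some $\xi\in H^0(Y,\mathcal K/\OO_Y)$.
\end{lemma}

\begin{proof}
Lemma~\ref{dvr} gives an element $\xi_z$ for each point $z\in Y$ of codimension one. Since $as\in B$, we have $a\xi_z\in\OO_z$. So we may take $\xi_z=0$ whenever $a$ is a unit at $z$.

Let $y\in Y$ have codimension two, put $O=\OO_y$, and let $x_1,x_2$ generate its maximal ideal. The $\xi_z$ define a section of $\mathcal K/\OO$ on the punctured spectrum $U$ of $O$, with a class:
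\[
\eta\in H^1(U,\OO)=O_{x_1x_2}/(O_{x_1}+O_{x_2})
\]
We claim that $\eta=0$. Every non-zero submodule of $H^1(U,\OO)$ contains its socle, which is generated by the class of $\theta=1/(x_1x_2)$. So if $\eta\ne0$, then $e\eta$ is the class of $\theta$ for some non-zero $e\in O$. This means that there are $\beta_1,\beta_2\in K$ with $\beta_2-\beta_1=\theta$ such that $\beta_l-e\xi_z\in\OO_z$ for all height one primes $z$ of $O_{x_l}$.

Given $j\ge1$, put $q(X)=e^{2j-1}p_{2j-1}(X/e)$. Its leading coefficient is $c$, and $q\in\OO_z[X-e\xi_z]$ for every height one prime $z$ of $O$. Hence $q^{(i)}(\beta_l)\in O_{x_l}$ for all $i$. Since $\theta^{-1}\in O$, Lemma~\ref{two}(a) gives $c\theta^j\in O_{x_1}+O_{x_2}$, that is, $c\in(x_1^j,x_2^j)$. This cannot hold for all $j$, and the claim follows.

So at each $y$ of codimension two there is $\xi_y\in K$ with $\xi_y-\xi_z\in\OO_z$ for all height one primes $z$ of $\OO_y$. In particular, $a\xi_y\in\OO_y$. Let $\Gamma\subset Y$ be the subscheme $a=0$. The elements $a\xi_z$ define a rational section of $\OO_\Gamma$, and we have shown that it is regular in codimension one on $\Gamma$. Since $\Gamma$ is Cohen--Macaulay, it is regular everywhere. Dividing by $a$ gives the required section of $a^{-1}\OO_Y/\OO_Y\subset\mathcal K/\OO_Y$.
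\end{proof}

\subsection{Proof of Theorem~\ref{main}}
(a)$\Rightarrow$(e). Take $\xi$ from Lemma~\ref{glue}. The Krull domain $B$ is an intersection of discrete valuation rings $V$ of $K(s)$. Each such $V$ contains $\OO_y$ for some $y\in Y$, because $Y$ is proper over $A$. For $b\in B$, both $b(s)=b$ and $b(\xi_y)$ lie in $V$. By Lemma~\ref{two}(c), $s-\xi_y\in V$. So $B(Y,\xi)\subset V$ for each $V$, and $B=B(Y,\xi)$.

(e)$\Rightarrow$(d). Let $\mathcal B$ be the sheaf on $Y$ with stalks $\OO_y[s-\xi_y]$. The exact sequence
\[
0\to\OO_Y\to\mathcal B\xrightarrow{\,D\,}\mathcal B\to0
\]
embeds $B/DB$ in the finite $A$-module $H^1(Y,\OO_Y)$.

(d)$\Rightarrow$(c). We have $B=\mathcal F_N+DB$ for some $N$, so $D^NB=D^{N+1}B$. Therefore:
\begin{equation}\label{stable}
J=D^NB=DJ\quad\text{and}\quad I_n=I_\infty\quad(n\ge N)
\end{equation}
Let $c_1,\dots,c_m$ be non-zero generators of $I_\infty$. By (\ref{stable}), each $c_i$ is the root of an infinite cable. Subtracting $A$-linear combinations of elements of these cables reduces any element of $B$ to degree less than $N$. Finitely many further cables contain generators of $\mathcal F_N$.

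(c)$\Rightarrow$(b) holds because $B$ has infinite rank over $A$, and (b)$\Rightarrow$(a) is clear.

Now let $A$ and $\xi$ be arbitrary. The ring $B(Y,\xi)$ is a Krull domain, being the ring of functions on a smooth variety. It is stable under $d/ds$, with kernel $\OO(Y)=A$. It contains $as$ if $a\in A$ is a common denominator for finitely many local representatives of $\xi$. So it satisfies (a)--(e). An $A$-isomorphism of two such pairs extends to an automorphism $s\mapsto s+\kappa$ of $K[s]$, with $\kappa\in K$. The asserted bijection therefore follows from uniqueness.

Let $U\subset\Spec A$ be the largest open set over which $Y\to\Spec A$ is an isomorphism. Then $\OO(U)=A$. The torsor restricted to $U$ is quasi-affine, and its ring of functions $B'$ is a Krull domain with kernel $A$ which contains $B(Y,\xi)$. So $B'$ satisfies (a), and (e) with uniqueness gives $B'=B(Y,\xi)$.

If $[\xi]=0$, then $B(Y,\xi)$ is a polynomial ring over $A$. Conversely, if $B(Y,\xi)$ is affine, then it has a slice $s-\kappa$ by Theorem~\ref{affine}. It then equals $A[s-\kappa]$, and $[\xi]=0$ by uniqueness. \hfill$\Box$

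\begin{corollary}\label{pairs}
The cable pairs $(B,D)$ with a given normal affine kernel $A$, where $B$ is a non-affine Krull domain, are classified by the non-zero elements of $H^1(Y,\OO_Y)$. There are none if $A$ has rational singularities.
\end{corollary}

\begin{proof}
If $B$ is not affine, then one of the generating cables is infinite.
\end{proof}

If $B$ is the ring of invariants of a normal affine variety and has transcendence degree at most three, then $A$ is affine by Zariski's theorem \cite{Za}. So the corollary covers all non-affine cable algebras of this kind.

\subsection{Cable Relations}
Let $(B,D)$ satisfy the conditions of Theorem~\ref{main}. Choose infinite cables $(s_i^{(n)})$, $1\le i\le m$, whose roots generate $I_\infty$, and put $f_i(\lambda)=\sum_ns_i^{(n)}\lambda^n$.

\begin{corollary}\label{relations}
\begin{itemize}
\item[{\bf (a)}] The $s_i^{(n)}$ span the ideal $J$ over $A$, and $B/J$ is a finite $A$-module.
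\item[{\bf (b)}] The $A$-linear relations among the $s_i^{(n)}$ are generated by the coefficients of finitely many identities $\sum_ia_i(\lambda)f_i(\lambda)=0$ with $a_i\in A[[\lambda]]$.
\item[{\bf (c)}] Their products are given by addition formulas:
\[
f_i(\lambda)f_j(\mu)=\sum_lc_{ijl}(\lambda,\mu)f_l(\lambda+\mu)\,,\qquad c_{ijl}\in A[[\lambda,\mu]]
\]
\end{itemize}
\end{corollary}

\begin{proof}
Let $M=\{f\in B[[\lambda]]\mid Df=\lambda f\}$. If $f\in M$, then $f(0)\in I_\infty$, and $f(0)=0$ implies $f/\lambda\in M$. By successive approximation, the $f_i$ generate $M$ over $A[[\lambda]]$. By (\ref{stable}), $J$ is the set of coefficients of elements of $M$, and $B=\mathcal F_N+J$. This proves (a).

A linear relation among the $s_i^{(j)}$ with $j\le n$ says that the $\lambda^n$-coefficient of some $f=\sum a_if_i$ vanishes, where $a_i\in A[\lambda]$. Applying $D$ shows that the lower coefficients vanish too. So $f=\lambda^{n+1}\sum a_i'f_i$, and the relation is a coefficient of the identity $\sum(a_i-\lambda^{n+1}a_i')f_i=0$. Since $A[[\lambda]]$ is noetherian, (b) follows.

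For (c), expand $f_i(\lambda)f_j(\rho-\lambda)$ in powers of $\lambda$. Each coefficient is a series in $\rho$ belonging to $M$. Express it in terms of the $f_l(\rho)$ and set $\rho=\lambda+\mu$.
\end{proof}


\section{Extensions of Roberts Type}

Let $R$ be a regular affine $k$-domain, and let $\delta\ne0$ be a locally nilpotent derivation of $R$ with affine kernel $A$. Let $Y\to\Spec A$ be a resolution. For $f\in R$, extend $\delta$ to $\delta_f$ on $R[v]$ by $\delta_fv=f$, and put $B_f=\ker\delta_f$. Then $B_f$ is a Krull domain, and $D=\partial/\partial v$ restricts to it with kernel $A$. We say that $f$ is of \emph{Roberts type} if $B_f$ contains polynomials as in (\ref{roberts}). Equivalently, $I_\infty\ne0$ for $(B_f,D)$.

\begin{theorem}\label{extend}
There is an injective $A$-linear map $H^1(Y,\OO_Y)\to R/\delta R$ such that $f$ is of Roberts type if and only if its class lies in the image. If $f$ is of Roberts type and $f\notin\delta R$, then $B_f$ is a cable algebra which is not finitely generated over $k$.
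\end{theorem}

\begin{proof}
Choose a resolution $Z\to\Spec R$ with an $A$-morphism $\pi:Z\to Y$. Since $R$ is regular, $H^1(Z,\OO_Z)=0$ \cite{Hi}. So for $\xi\in H^0(Y,\mathcal K/\OO_Y)$ there is $\gamma\in\Frac R$, unique modulo $R$, such that:
\begin{equation}\label{gamma}
\gamma-\xi_{\pi(z)}\in\OO_z\quad\text{for all } z\in Z
\end{equation}
Put $f=-\delta\gamma$. Each localization $R_{\mathfrak q}$ at a height one prime equals some $\OO_z$ and is stable under $\delta$. Hence $f=-\delta(\gamma-\xi_{\pi(z)})\in R_{\mathfrak q}$, and so $f\in R$. The rule $[\xi]\mapsto f+\delta R$ is well-defined and $A$-linear.

Put $s=v+\gamma$. Then $\delta_fs=0$ and $B_f=K[s]\cap R[v]$. By (\ref{gamma}), $B(Y,\xi)\subset R_{\mathfrak q}[v]$ for every $\mathfrak q$, so $B(Y,\xi)\subset B_f$. Thus $f$ is of Roberts type, and $B_f=B(Y,\xi)$ by Theorem~\ref{main} and uniqueness. Moreover, $D$ has a slice in $B_f$ if and only if $f\in\delta R$. So the map is injective, and the last assertion holds for classes in its image.

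Conversely, let $f$ be of Roberts type. Since $\delta$ is surjective on $K\otimes_AR$, we can choose $\gamma'$ with $\delta\gamma'=-f$. With $s=v+\gamma'$, Theorem~\ref{main} gives $B_f=B(Y,\xi)$ for some $\xi$. For $b\in B_f$ and $z\in Z$, we have $b(\gamma')=b|_{v=0}\in R$ and $b(\xi_{\pi(z)})\in\OO_z$. By Lemma~\ref{two}(c), $\gamma'$ satisfies (\ref{gamma}) in codimension one, and hence everywhere. So the class of $f$ is the image of $[\xi]$.
\end{proof}

\subsection{Examples}
If $A$ has rational singularities, then every $f$ of Roberts type lies in $\delta R$, and gives $B_f\cong A^{[1]}$. This applies to every $\delta$ on $k^{[n]}$ with $n\le3$, where $A$ is a polynomial ring \cite{Fr2}. It also applies to every linear $\delta$, since $A$ is then the ring of invariants of a representation of $SL_2$ and has rational singularities \cite{Bo}. So Roberts' method gives no counterexample in these cases.

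\begin{corollary}\label{known}
Let $R=k[x_1,\dots,x_n,y_1,\dots,y_n]$, and define:
\[
\delta=\sum_ix_i^{m+1}\frac{\partial}{\partial y_i}\quad\text{and}\quad f=(x_1\cdots x_n)^m
\]
If $n\ge3$ and $m\ge2$, or if $n\ge4$ and $m=1$, then finitely many cables span $B_f$ over $\ker\delta$. The same holds for every extension of Roberts type of a non-zero triangular derivation of $k^{[4]}$.
\end{corollary}

\begin{proof}
The derivation $\delta$ comes from a linear derivation by the flat base change $t_i\mapsto x_i^{m+1}$, so its kernel is affine by Weitzenb\"ock's theorem. For $n=3$ and $m\ge2$, $f$ is of Roberts type by \cite[Lemma 3]{Ro}. The case $n>3$ follows by substituting $v/(x_4\cdots x_n)^m$ for $v$ and clearing denominators. For $m=1$ and $n\ge4$, this is due to Kuroda \cite{Ku}; see also \cite[\S1]{Ta}. Triangular derivations of $k^{[4]}$ have affine kernels by \cite{DF2}. In all cases Theorem~\ref{main} applies.
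\end{proof}

The case $(n,m)=(3,2)$ was shown to be a cable algebra in \cite[\S8]{FK}. For $n=3$, $\Spec A$ is the hypersurface $\sum_iH_ix_i^{m+1}=0$. Its generic transversal singularity along $x_1=x_2=x_3=0$ is the cone over a plane curve of degree $m+1$, which is non-rational exactly when $m\ge2$.

\subsection{Reduction Modulo $p$}

\begin{theorem}\label{modp}
Let $R=\Q^{[n]}$, let $\delta\ne0$ have affine kernel, and let $f$ be of Roberts type. For all but finitely many primes $p$, the reduction modulo $p$ of the action $\exp(t\delta_f)$ has a finitely generated ring of invariants.
\end{theorem}

\begin{proof}
Keep the notation of the proof of Theorem~\ref{extend}. Represent $\xi$ by elements $\xi_i$ on a finite affine cover $\{Y_i\}$, and let $\rho\in R$ be a local slice of $\delta$, with $e=\delta\rho$. Since $A$ is factorially closed in $R$, the image of $\Spec R\to\Spec A$ contains every point of codimension one. So it contains an open set whose complement has codimension at least two.

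All these data are defined over some $\Z[1/N]$. For almost all $p$, their reductions, indicated by a subscript $p$, retain the following properties.
\begin{itemize}
\item[(i)] $A_p$ is a normal domain, and $\Spec R_p\to\Spec A_p$ is surjective outside codimension two. Hence $K_p\cap R_p=A_p$, where $K_p=\Frac A_p$.
\item[(ii)] $R_p[v]_e=(A_p)_e[\rho,s]$, where the action fixes $A_p$ and $s$ and sends $\rho$ to $\rho+et$. Hence the ring of invariants is $B_p=K_p[s]\cap R_p[v]$.
\item[(iii)] $Y_p$ and $Z_p$ are resolutions of $\Spec A_p$ and $\Spec R_p$. The $\xi_i$ define a section of $\mathcal K/\OO$ on $Y_p$, and $\gamma-\xi_i$ is regular on $\pi^{-1}(Y_{i,p})$.
\end{itemize}

We now kill $[\xi]$ with an additive polynomial, as in \cite{HL}. The classes of $\xi,\xi^p,\xi^{p^2},\dots$ lie in the noetherian $A_p$-module $H^1(Y_p,\OO)$. So there are a monic additive polynomial $P\in A_p[X]$ and an element $\kappa\in K_p$ such that $P(\xi_i)-\kappa$ is regular on $Y_{i,p}$ for all $i$. Define:
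\[
T=P(s)-\kappa=P(v+\gamma-\xi_i)+\bigl(P(\xi_i)-\kappa\bigr)
\]
The coefficients of $T$ as a polynomial in $v$ are regular on $Z_p$. So $T\in B_p$, and $T$ is monic in $v$, of degree $d\ge1$ say.

By (i), the leading coefficients of elements of $B_p$ lie in $A_p$. Hence the elements of degree less than $d$ form a finite $A_p$-module. Division with remainder by $T$ preserves both $K_p[s]$ and $R_p[v]$. So $B_p$ is a finite module over $A_p[T]$.
\end{proof}


\section{The Sigma Function and the $Q$-Ideals}

\subsection{The Ring in Dimension Five}
The example of \cite{DF1} is the kernel $B$ of the following derivation of $k[a,x,y,z,v]$:
\[
\delta_f=a^3\partial_x+x\partial_y+y\partial_z+a^2\partial_v
\]
Here $A=k[a,F,G,h]$, where $F=2a^3y-x^2$, $G=3a^6z-3a^3xy+x^3$ and $a^6h=F^3+G^2$. For fixed $h\ne0$, this is a weighted cone over an elliptic curve. That suggests looking for cables among theta functions. Define a derivation by:
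\[
\mathcal E=(av-x)\partial_a+(xv-4a^2y)\partial_x-(yv+3a^2z)\partial_y-3zv\,\partial_z-2ay\,\partial_v
\]

\begin{theorem}\label{sigma}
The sequence $(\mathcal E^na/n!)$ is an infinite $\partial_v$-cable in $B$, and $B=k[h,a,\mathcal Ea,\mathcal E^2a,\dots]$. If $k=\C$, there is an isomorphism
\[
B\cong\C[g_3,\sigma,\sigma',\sigma'',\dots]
\]
taking $\mathcal E$ to $d/du$, where $\sigma=\sigma(u;0,g_3)$ is the Weierstrass sigma function with $g_2=0$ and $g_3$ variable.
\end{theorem}

\begin{proof}
Evaluation on the five variables gives $[\delta_f,\mathcal E]=-2v\delta_f$. So $\mathcal E$ preserves $B$. Give $a,x,y,z,v$ the degrees $(1,0),(3,1),(3,2),(3,3),(2,1)$. Then $\mathcal E$ has degree $(2,1)$, and $[\partial_v,\mathcal E]$ acts in degree $(i,j)$ as multiplication by $i-2j$. This scalar is $1$ on each $\mathcal E^na$, so $\partial_v\mathcal E^na=n\mathcal E^{n-1}a$ by induction. By \cite[Thm.~5.1]{FK}, $B$ is generated by $h$ and any infinite homogeneous cable rooted at $a$. This proves the first assertion.

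Put $\zeta=\mathcal Ea/a$ and $\wp=-\mathcal E\zeta$. Direct calculation gives:
\[
\wp=-F/a^2\,,\quad\mathcal E\wp=2G/a^3\,,\quad\mathcal E^2\wp=6\wp^2\,,\quad(\mathcal E\wp)^2=4\wp^3+4h
\]
We have $B_a=k[a^{\pm1},\zeta,\wp,\mathcal E\wp]$, and $a,\zeta,\wp,\mathcal E\wp$ are algebraically independent. Send them to the Weierstrass functions $\sigma,\zeta,\wp,\wp'$. This map takes $\mathcal E$ to $d/du$ and $h$ to $-g_3/4$. It is injective by the classical algebraic independence of $\wp$, $\zeta$ and $\sigma$ for each lattice.
\end{proof}

\subsection{The Fundamental $Q$-Ideals}
Let $\Omega=k[x_0,x_1,\dots]$ with $\deg x_i=(1,i)$, and let $\Delta$ be the down operator: $\Delta x_i=x_{i-1}$ and $\Delta x_0=0$. Put $X(\lambda)=\sum_ix_i\lambda^i$ and write:
\[
X(u/2+z)X(u/2-z)=\sum_{n\ \rm even}\Theta_n(u)z^n
\]
Then $\Delta\Theta_n=u\Theta_n$, so the coefficients of $\Theta_n$ form a homogeneous $\Delta$-cable rooted at $\sum_i(-1)^ix_ix_{n-i}$. By \cite[\S3.2]{FK}, the fundamental $Q$-ideal $\mathcal Q_{2m}$ is generated by the coefficients of the $\Theta_n$ with $n\ge2m$. These ideals are analogues of the Gordan ideals of binary forms \cite{We}. The cases $m=1,2$ of the last three assertions below are in \cite{FK}.

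\begin{theorem}\label{Q}
For $m\ge1$, $\mathcal Q_{2m}$ is the kernel of the homomorphism
\[
\phi:\Omega\to k[v,a_0,\dots,a_{m-1}]\,,\qquad X(\lambda)\mapsto e^{v\lambda}(a_0+a_1\lambda+\dots+a_{m-1}\lambda^{m-1}).
\]
Hence $\mathcal Q_{2m}$ is prime, $\Omega/\mathcal Q_{2m}$ has transcendence degree $m+1$, and it is generated over $k$ by a single cable.
\end{theorem}

\begin{proof}
The image of $X(u/2+z)X(u/2-z)$ has degree at most $2m-2$ in $z$, so $\mathcal Q_{2m}\subset\ker\phi$. Both ideals are homogeneous, and both vanish in degree $(r,w)$ for $r\le1$. Let $r\ge2$, and let $\chi$ be a linear form on $\Omega_{(r,w)}$, extended by zero to $\Omega$, which vanishes on $\mathcal Q_{2m}$. It suffices to show that $\chi$ vanishes on $\ker\phi\cap\Omega_{(r,w)}$.

As in the classical symbolic method, $\chi$ is determined by the symmetric polynomial $\Phi=\chi(X(\lambda_1)\cdots X(\lambda_r))$. The hypothesis says that $\Phi$ has degree less than $2m$ in $z$ after the substitution $\lambda_1=u/2+z$, $\lambda_2=u/2-z$. Write $\Phi=\Psi(e_1,\dots,e_r)$ in the elementary symmetric polynomials, and let $e_j'$ be those of $\lambda_3,\dots,\lambda_r$. The substitution gives:
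\[
e_1=u+e_1'\quad\text{and}\quad e_j=-z^2e_{j-2}'+(\text{terms free of } z)\quad(j\ge2)
\]
Let $d$ be the total degree of $\Psi$ in $e_2,\dots,e_r$, with leading form $\Psi_d$. The coefficient of $z^{2d}$ is $\pm\Psi_d(u+e_1',1,e_1',\dots,e_{r-2}')$, which is non-zero. So $d\le m-1$.

Now specialize $\sum_i a_i\lambda^i$ to $\prod_{j=1}^{m-1}(1+t_j\lambda)$. The image of $X(\lambda_1)\cdots X(\lambda_r)$ becomes:
\[
\exp(ve_1)\prod_{j=1}^{m-1}(1+e_1t_j+\dots+e_rt_j^r)
\]
Its coefficients with respect to $v,t_1,\dots,t_{m-1}$ span all polynomials $\Psi$ with $d\le m-1$. So $\Phi$ is a linear combination of these coefficients, and $\chi$ factors through $\phi$ on $\Omega_{(r,w)}$. This proves that $\mathcal Q_{2m}=\ker\phi$.

A non-zero series $e^{v\lambda}p(\lambda)$ determines $v$ and the polynomial $p$. So $\phi(\Omega)$ separates the geometric points of the open set $a_0\ne0$ of $\A^{m+1}$, and has transcendence degree $m+1$. It is generated by the $\partial_v$-cable $(\phi(x_i))$.
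\end{proof}


\section{Further Comments and Questions}

\subsection{The Hypotheses}
The ring $k[x,xv,xv^2,\dots]$ is integrally closed and has an infinite $\partial_v$-cable, a regular kernel, and no slice. So the Krull condition in Theorem~\ref{main} cannot be weakened to normality. Some finiteness is also needed in Theorem~\ref{quasi}: an example in \cite[\S3.1]{FK}, on a polynomial ring in infinitely many variables, has $I_\infty\ne0$ and no infinite cable rooted at a given element of $I_\infty$. Theorem~\ref{main} rules this out when $B$ is Krull and $A$ is affine, by (\ref{stable}).

\subsection{Non-Affine Kernels}
Let $B$ be normal and quasi-affine with $I_\infty\ne0$, and suppose that $A$ is not affine. Theorem~\ref{quasi} provides infinite cables. Is every non-zero element of $I_\infty$ the root of one? Is $(B,D)$ a cable pair?

\subsection{Other Mechanisms}
Theorem~\ref{extend} describes the extensions of Roberts type, and makes no assertion about finite generation of $B_f$ when $I_\infty=0$. In particular, it excludes Roberts' mechanism for the derivations of $k^{[4]}$ proposed in \cite[\S9.4]{FK}, but it does not prove that their kernels are affine.


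\end{document}
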